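# Oguiso's K3 automorphism with a Siegel disk, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oguiso constructed a K3 surface whose automorphism group is generated by one automorphism, which has a Siegel disk, a pointwise fixed curve, and entropy log 1.200026523…. His proof uses a lattice existence theorem based on class field theory, symbolic and floating-point computer calculations, and a computer enumeration of Salem numbers. We prove the full theorem without any of these.

## 1. Introduction

Let $\lambda=1.200026523\ldots$ be the third smallest known Salem number. It is the root greater than $1$ of
$$\varphi(x)=x^{14}-x^{11}-x^{10}+x^7-x^4-x^3+1 .$$
A surface automorphism has a *Siegel disk* at a fixed point if it is holomorphically conjugate near that point to $(z_1,z_2)\mapsto(\alpha z_1,\beta z_2)$, where $|\alpha|=|\beta|=1$ and $\alpha,\beta$ are multiplicatively independent.

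**Theorem** (Oguiso [O2, Theorem 1.1]). *There are a complex K3 surface $S$ and an automorphism $g$ of $S$ with the following properties.*

1. *$S$ contains exactly eight irreducible compact curves. They are smooth and rational, with dual graph $E_8$. In particular, $S$ has algebraic dimension $0$.*
2. *The topological entropy of $g$ is $\log\lambda$.*
3. *The fixed locus of $g$ consists of one of these curves, seven isolated points on their union $E$, and one point $Q\notin E$.*
4. *$g$ has a Siegel disk at $Q$ and at no other point.*
5. *$\operatorname{Aut}S=\langle g\rangle\cong\mathbb Z$.*

### Previous work

McMullen [M] constructed the first K3 automorphisms with Siegel disks, on surfaces without curves. Oguiso adapted his strategy to prove the theorem above. The lattice theorem of Gross and McMullen [GM] used by Oguiso has since been generalized [BT]. Iwasaki and Takada [IT1, IT2] found Siegel disks for every possible Picard number, using hypergeometric groups and extensive computer searches. To my knowledge, Oguiso's is the only previous proof of all five assertions.

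### What is new

The theorem is Oguiso's. The contribution here is a simpler proof, which makes the following replacements.

| Step | In [O2] | Here |
|---|---|---|
| The lattice isometry exists | The Gross–McMullen theorem, proved by class field theory | One explicit unit, $(t+1)(t^4-3t^2+1)$ |
| Eigenvalues at $Q$ | Computer algebra and floating-point evaluation at complex roots | A telescoping sum and two elementary real estimates |
| $\operatorname{Aut}S$ is cyclic | Structure theorems of [O1] | The inequality of arithmetic and geometric means |
| $g$ is a generator | Computer enumeration showing that $\lambda$ is the least Salem number of degree $14$ | The same inequality, and the fact that $3$ is not a square modulo $5$ |

Two observations make this possible. First, the trace polynomial of $\varphi$ is congruent to $t^2$ modulo $t^4-3t^2+1$. This both separates its roots and supplies the unit. The resulting automorphism multiplies the 2-form by a different conjugate of $\lambda$ from Oguiso's, and for this conjugate the estimate at $Q$ takes two lines. Second, every automorphism of $S$ fixes $Q$. The Lefschetz formula then bounds its trace from below, and this bounds its entropy from below.

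We keep the overall strategy of [M, O2]. Twisting a lattice by a unit, and proving multiplicative independence by Galois conjugation, are ideas from [M]. The analysis of the curves and their fixed points follows [O2] and is proved here in full. Lefschetz sums over Dynkin configurations are also treated in [IT1, IT2].

### Standard tools

We use the following general theorems, all of which are also used in [O2]. Below, $\sigma$ denotes a nonzero holomorphic 2-form on a K3 surface $S$.

**(A) Periods and Torelli** [BHPV, Chapter VIII]. K3 surfaces are Kähler. Let $\Lambda$ be an even unimodular lattice of signature $(3,19)$. Every vector $v\in\Lambda\otimes\mathbb C$ with $(v,v)=0$ and $(v,\bar v)>0$ is the class of $\sigma$ for some K3 surface $S$ and some identification $H^2(S,\mathbb Z)=\Lambda$. An isometry of $H^2(S,\mathbb Z)$ preserving $\mathbb C\sigma$, the positive cone and the set of effective classes is induced by a unique automorphism.

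**(B) Gromov–Yomdin** (see [M]). The entropy of a K3 automorphism is the logarithm of its spectral radius on $H^2$.

**(C) The Lefschetz formulas** [GMP, TT]. Let $f$ be an automorphism with $f^*\sigma=\chi\sigma$ and $\chi\ne1$. Suppose its fixed locus consists of one smooth rational curve and isolated points $p$. Each $p$ has a multiplicity $\nu_p\ge1$, which equals $1$ exactly when $\det(1-df_p)\neq0$. The topological formula reads
$$2+\operatorname{tr}(f^*|H^2)=2+\sum_p\nu_p .$$
If every $\nu_p=1$, the holomorphic formula reads
$$1+\chi^{-1}=\frac{1+\chi}{(1-\chi)^2}+\sum_p\frac1{\det(1-df_p)} .$$
In each formula, the first term on the right is the contribution of the curve.

**(D) Siegel–Sternberg and Baker–Fel'dman** [M, Theorem 5.1]. If the eigenvalues of the derivative at a fixed point are algebraic, of modulus $1$, and multiplicatively independent, then there is a Siegel disk at that point.

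## 2. The lattice

We have $\varphi(x)=x^7R(x+x^{-1})$, where $R(t)=t^7-7t^5-t^4+13t^3+4t^2-4t-1$. Expanding verifies the two identities
$$R(t)=t(t+1)(t^2-4)(t^3-t^2-2t+1)-1, \tag{1}$$
$$R(t)=(t^4-3t^2+1)(t^3-4t-1)+t^2. \tag{2}$$

The polynomial $R$ is irreducible. Indeed, modulo $2$ it equals $(t^7+1)+t^3(t^2+t+1)$. At each element of $\mathbb F_4$ or $\mathbb F_8$, exactly one of the two summands vanishes. So there is no factor of degree at most $3$.

Let $\omega=(1+\sqrt5)/2$. The roots of $t^4-3t^2+1$ are $\pm\omega$ and $\pm\omega^{-1}$, and $R$ is positive at these four points by (2). By (1), $R=-1$ at $-2,-1,0,2$, and
$$R(-\tfrac34)=\tfrac3{16}\cdot\tfrac{55}{16}\cdot\tfrac{97}{64}-1=\tfrac{16005}{16384}-1<0 .$$
Hence $R$ has seven real roots $\tau_j$, located as follows:
$$-2<\tau_1<-\omega<\tau_2<-1<-\tfrac34<\tau_3<-\omega^{-1}<\tau_4<0<\tau_5<\omega^{-1}<\omega<\tau_6<2<\tau_7 . \tag{3}$$
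In particular, $\tau_7=\lambda+\lambda^{-1}$.

Put
$$A=\mathbb Z[t]/(R),\qquad B=A[x]/(x^2-tx+1)=A\oplus Ax .$$
The ring $B$ is generated by $x^{\pm1}$ and has the $A$-linear involution $\bar x=x^{-1}$. The field $A\otimes\mathbb Q$ is totally real and $x^2-\tau_5x+1$ has no real root, so $B\otimes\mathbb Q$ is a field of degree $14$. Thus $\varphi$ is irreducible.

By (1), the elements $t$, $t+1$ and $t^2-4$ are units of $A$. By (2), so is $t^4-3t^2+1$. Therefore
$$u=(t+1)(t^4-3t^2+1)$$
is a unit. Let $\ell:A\to\mathbb Z$ be the coefficient of $t^6$ in the basis $1,t,\dots,t^6$. Let $T$ be the group $B$ with the symmetric bilinear form
$$(y,z)=\ell\big(u\,(y\bar z+\bar yz)\big).$$
Multiplication by $x$ is an isometry of $T$ with characteristic polynomial $\varphi$. It preserves each summand of
$$T\otimes\mathbb R=\bigoplus_{j=1}^7V_j,\qquad V_j=\mathbb R[x]/(x^2-\tau_jx+1).$$

**Lemma 1.** *The lattice $T$ is even and unimodular of signature $(3,11)$. The planes $V_j$ are mutually orthogonal, and $V_5$ is positive definite.*

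*Proof.* The lattice is even because $(y,y)=2\ell(uy\bar y)$. In the basis $1,x$, the $A$-valued form $u(y\bar z+\bar yz)$ has determinant $u^2(4-t^2)$, which is a unit. The pairing $\ell(pq)$ on $A$ is unimodular over $\mathbb Z$, since $\ell(t^{i+j})$ is $0$ for $i+j<6$ and $1$ for $i+j=6$. Composing these two perfect pairings shows that $T$ is unimodular.

Lagrange interpolation gives $\ell(p)=\sum_jp(\tau_j)/R'(\tau_j)$. So the $V_j$ are orthogonal, and the square of $p+qx\in V_j$ is
$$\frac{2u(\tau_j)}{R'(\tau_j)}\,(p^2+\tau_jpq+q^2).$$
The last factor is positive definite for $j\le6$ and has signature $(1,1)$ for $j=7$. The signs of the first factor are read off from (3):

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $u(\tau_j)$ | − | + | − | + | + | + |
| $R'(\tau_j)$ | + | − | + | − | + | − |

Thus $V_5$ is positive definite, and $V_1,\dots,V_4,V_6$ are negative definite. ∎

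## 3. The surface: assertions 1 and 2

Let $\Lambda=E_8(-1)\oplus T$, where $E_8(-1)$ is the negative definite $E_8$ lattice. Then $\Lambda$ is even and unimodular of signature $(3,19)$. Let $F=\mathrm{id}\oplus x$.

Choose $\delta$ with $\delta+\delta^{-1}=\tau_5$, so that $|\delta|=1$. Let $\sigma\in V_5\otimes\mathbb C$ be a $\delta$-eigenvector of $F$. Then $(\sigma,\sigma)=0$ because $\delta^2\ne1$, and $(\sigma,\bar\sigma)>0$ by Lemma 1. Let $S$ be the K3 surface with period $\sigma$ given by (A).

The sublattice $T\cap\sigma^\perp$ is $F$-stable and has rank less than $14$. Since $\varphi$ is irreducible,
$$T\cap\sigma^\perp=0,\qquad\text{and hence}\qquad \operatorname{NS}(S)=\Lambda\cap\sigma^\perp=E_8(-1). \tag{4}$$
So $F$ fixes every effective class.

Let $\xi\in V_7\subset H^{1,1}(S,\mathbb R)$ be a $\lambda$-eigenvector of $F$. It is isotropic because $\lambda^2\ne1$, so up to sign it lies on the boundary of the positive cone. As $\lambda>0$, the isometry $F$ preserves that cone. By (A), $F=g^*$ for an automorphism $g$. By (B), its entropy is $\log\lambda$. This proves assertion 2.

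An irreducible compact curve $D\subset S$ has nonzero class, since $S$ is Kähler. Thus $2p_a(D)-2=D^2<0$, so $D$ is smooth and rational and its class is a root of $E_8(-1)$.

The classes of these curves are linearly independent. To see this, write a relation as $\sum m_iD_i=\sum n_jD'_j$, with nonnegative coefficients and no curve on both sides. The common class has square $\ge0$, so it is zero. Pairing with a Kähler class shows that all coefficients vanish.

By Riemann–Roch, every root or its negative is effective. The curves therefore form a system of simple roots of $E_8(-1)$, so there are eight of them and their dual graph is $E_8$. A nonconstant meromorphic function would give infinitely many curves, so there is none. This proves assertion 1.

## 4. Automorphisms and their fixed points: assertion 3

The $E_8$ graph has no nontrivial symmetry, so every automorphism of $S$ preserves each curve.

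**Lemma 2.** *Every $f\in\operatorname{Aut}S$ acts on $\Lambda$ as $\mathrm{id}\oplus\eta$ for some $\eta\in B$ with $\eta\bar\eta=1$. Let $\chi(f)$ and $\mu(f)$ be the images of $\eta$ under the embeddings $x\mapsto\delta$ and $x\mapsto\lambda$. Then $f^*\sigma=\chi(f)\sigma$, and $\mu$ is an injective homomorphism $\operatorname{Aut}S\to\mathbb R_{>0}$. If $f\neq\mathrm{id}$, then $\chi(f)$ is not a root of unity.*

*Proof.* The map $f^*$ is the identity on $E_8(-1)$, so it preserves $T$. The commutator $k$ of $f^*$ and $F$ fixes $\sigma$. For $y\in T$ we get $ky-y\in T\cap\sigma^\perp=0$. So $f^*|T$ commutes with $x$, and is therefore multiplication by an element $\eta\in B$. Since $(y,z)=(\eta y,\eta z)=(\eta\bar\eta y,z)$ for all $y,z$, we have $\eta\bar\eta=1$.

It follows that $f^*\sigma=\chi(f)\sigma$ and $f^*\xi=\mu(f)\xi$. Since $f^*$ preserves the positive cone, $\mu(f)>0$. If $\mu(f)=1$, then $\eta=1$, and $f=\mathrm{id}$ by (A). Otherwise $\mu(f)$ is not a root of unity, and neither is its Galois conjugate $\chi(f)$. ∎

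The configuration $E$ consists of a central curve $C$ and three chains attached to it, of lengths $1$, $2$ and $4$.

**Lemma 3.** *Let $f\ne\mathrm{id}$ and $\chi=\chi(f)$. The fixed locus of $f$ in $E$ consists of $C$ and seven isolated points. The chain of length $k$ contains $k$ of these points, with eigenvalues $(\chi^{-j},\chi^{j+1})$ for $1\le j\le k$. Outside $E$, the map $f$ has exactly $1+\operatorname{tr}(f^*|T)$ fixed points, counted with multiplicity.*

*Proof.* At every fixed point, $\det df=\chi$. The map $f$ fixes the three points where $C$ meets the chains, so it fixes $C$ pointwise. Its eigenvalues along $C$ are $(1,\chi)$.

A Möbius transformation with a fixed point of multiplier $z\neq1$ has exactly one other fixed point, of multiplier $z^{-1}$. Apply this along a chain, moving away from $C$. Inductively, the $j$-th curve has multiplier $\chi^j\ne1$ where it meets the preceding curve. At its other fixed point the multiplier is $\chi^{-j}$, so the second eigenvalue there is $\chi^{j+1}$. If there is a next curve, it must pass through this point, and its multiplier there is $\chi^{j+1}$.

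All compact curves lie in $E$, so the remaining fixed points are isolated. By (C), the multiplicities of all isolated fixed points add up to $8+\operatorname{tr}(f^*|T)$. The seven points on $E$ each have multiplicity $1$. ∎

The coefficient of $x^{13}$ in $\varphi$ is zero, so $\operatorname{tr}(g^*|T)=0$. Hence $g$ has exactly one fixed point $Q\notin E$, and it has multiplicity $1$. This proves assertion 3.

## 5. The Siegel disk: assertion 4

At fixed points on $E$, both eigenvalues of $dg$ are powers of $\delta$. They are multiplicatively dependent, so there is no Siegel disk at these points.

Let $\alpha,\beta$ be the eigenvalues at $Q$. Then $\alpha\beta=\delta$, and
$$\Delta:=\det(1-dg_Q)=1+\delta-(\alpha+\beta)\ne0 .$$
Write $\tau=\tau_5$, so that $(1\pm\delta)^2=\delta(\tau\pm2)$. In the holomorphic Lefschetz formula, the contribution of the chain of length $k$ telescopes:
$$\sum_{j=1}^k\frac1{(1-\delta^{-j})(1-\delta^{j+1})}
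=\frac1{1-\delta}\sum_{j=1}^k\Big(\frac1{1-\delta^{j+1}}-\frac1{1-\delta^j}\Big)
=-\frac1{\tau-2}\cdot\frac{1-\delta^k}{1-\delta^{k+1}} .$$
For $k=1,2,4$, the quantity $(1+\delta)(1-\delta^k)/(1-\delta^{k+1})$ equals, respectively,
$$1,\qquad\frac{\tau+2}{\tau+1},\qquad\frac{\tau(\tau+2)}{\tau^2+\tau-1}.$$
Multiplying the Lefschetz formula by $(1+\delta)(\tau-2)$ therefore gives
$$(\tau-2)\,\frac{1+\delta}{\Delta}=(\tau+2)(\tau-3)+1+\frac{\tau+2}{\tau+1}+\frac{\tau(\tau+2)}{\tau^2+\tau-1}.$$
Over a common denominator, this says $(1+\delta)/\Delta=b(\tau)/a(\tau)$, where
$$a(t)=(2-t)(1+t)(1-t-t^2),\qquad b(t)=(1+t)(1-t^2)(4-t^2)-1 .$$
Thus $\alpha+\beta=(1+\delta)\big(1-a(\tau)/b(\tau)\big)$. In particular, $\alpha$ and $\beta$ are algebraic. Their ratio $r=\alpha/\beta$ satisfies
$$r+r^{-1}+2=\frac{(\alpha+\beta)^2}{\delta}=w(\tau_5),\qquad\text{where}\quad w(t)=(t+2)\Big(1-\frac{a(t)}{b(t)}\Big)^2 . \tag{5}$$

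**Lemma 4.** *We have $0\le w(\tau_5)<4$ and $w(\tau_3)>4$.*

*Proof.* Let $t=\tau_5\in(0,\omega^{-1})$. Then $0<1-t-t^2<1$, so $0<a<4$. Also $(1+t)(1-t^2)=1+t(1-t-t^2)>1$, so $b>2$. Hence $|1-a/b|<1$, and $0\le w<t+2<4$.

Now let $t=\tau_3\in(-\frac34,-\omega^{-1})$. Then $1-t-t^2>1$. Since $(2-t)(1+t)$ is increasing for $t<0$, we get $a>\frac{11}4\cdot\frac14=\frac{11}{16}$. Bounding the three factors of $b+1$ separately gives
$$\tfrac5{16}<\tfrac14\cdot\tfrac7{16}\cdot3<b+1<\omega^{-2}\cdot\omega^{-1}\cdot4=\frac4{2+\sqrt5}<1 .$$
So $0<-b<\frac{11}{16}<a$. Hence $1-a/b>2$, and $w>4(t+2)>4$. ∎

A nonzero complex number $z$ has modulus $1$ exactly when $z+z^{-1}+2\in[0,4]$. So $|r|=1$ by (5) and Lemma 4. Since $\alpha^2=\delta r$ and $\beta^2=\delta/r$, we get $|\alpha|=|\beta|=1$.

Suppose that $\alpha^m\beta^n=1$. Squaring gives
$$\delta^{m+n}r^{m-n}=1 .$$
Apply an automorphism of $\overline{\mathbb Q}$ taking $\tau_5$ to $\tau_3$. The image of $\delta$ has modulus $1$, because $|\tau_3|<2$. The image of $r$ does not, because $w(\tau_3)>4$. Hence $m=n$. Then $\delta^{2m}=1$, so $m=n=0$ by Lemma 2.

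By (D), $g$ has a Siegel disk at $Q$. This proves assertion 4.

## 6. The automorphism group: assertion 5

For $f\in\operatorname{Aut}S$, put $\varepsilon(f)=\mu(f)+\mu(f)^{-1}-2$.

**Lemma 5.** *If $f\ne\mathrm{id}$, then $\varepsilon(f)>1/200$.*

*Proof.* By Lemma 2, $f$ commutes with $g$. It therefore fixes $Q$, the only fixed point of $g$ outside $E$. Lemma 3 now gives $\operatorname{tr}(f^*|T)\ge0$.

Let $\eta$ be as in Lemma 2. Put $s=\eta+\bar\eta\in A$, $s_j=s(\tau_j)$ and $\varepsilon=\varepsilon(f)>0$. The number $s_j$ is the trace of $f^*$ on $V_j$. Thus $s_7=2+\varepsilon$, and $s_j\le2$ for $j\le6$ because these planes are definite. The inequality $\sum_{j=1}^7 s_j\ge0$ becomes
$$\sum_{j=1}^6(2-s_j)\le14+\varepsilon .$$
The norm of the nonzero element $s-2\in A$ is a nonzero integer. By the inequality of arithmetic and geometric means,
$$1\le\varepsilon\prod_{j=1}^6(2-s_j)\le\varepsilon\Big(\frac{14+\varepsilon}6\Big)^6 .$$
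If $\varepsilon\le1/200$, the right side is less than $2.4^6/200<14^2/200<1$, a contradiction. ∎

So $\mu(\operatorname{Aut}S)$ is a discrete subgroup of $\mathbb R_{>0}$ containing $\lambda$, and $\operatorname{Aut}S\cong\mathbb Z$. Write $g=f^n$, with $f$ a generator and $n\ge1$.

For $t>2$ we have $t(t+1)(t+2)>24$ and $t^3-t^2-2t+1>1$. So (1) gives $\tau_7-2<1/24$. Write $\mu(f)=e^{2\theta}$ with $\theta>0$. Then
$$\frac1{24}>\tau_7-2=4\sinh^2(n\theta)\ge4n^2\sinh^2\theta=n^2\varepsilon(f)>\frac{n^2}{200}.$$
Hence $n\le2$.

If $n=2$, then $x=\eta^2$ with $\eta\bar\eta=1$, so $t+2=(\eta+\bar\eta)^2$ is a square in $A$. But $R(1)=5$, so $t\mapsto1$ defines a ring homomorphism $A\to\mathbb F_5$. It sends $t+2$ to $3$, which is not a square.

Therefore $n=1$. This proves assertion 5 and completes the proof of the theorem. ∎

## Appendix. The companion result on Enriques surfaces

The paper [O2] also contains an independent result, its Theorem 1.2: *no automorphism of a complex Enriques surface has entropy equal to the logarithm of Lehmer's number $1.17628081\ldots$.* For completeness we include a condensed form of Oguiso's argument, for which we claim no novelty.

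Let $X$ be the K3 cover of an Enriques surface $Y$. Let $U$ be the hyperbolic plane and $L=U\oplus E_8(-1)$. By [BHPV, VIII.19], we may write $H^2(X,\mathbb Z)=U\oplus L\oplus L$ so that the covering involution is $(z,y,y')\mapsto(-z,y',y)$. Pullback identifies $H^2(Y,\mathbb Z)/\text{torsion}$ with the invariant part $H^+=\{(0,y,y)\}$. The anti-invariant part is $H^-=\{(z,y,-y)\}$. In particular, $H^+/2H^+\subset H^-/2H^-$ inside $H^2(X,\mathbb F_2)$.

An automorphism of $Y$ lifts to $X$, and the lift preserves $H^\pm$. The lattice $H^-$ has signature $(2,10)$, and the lift preserves the positive plane in $H^-\otimes\mathbb R$ spanned by the real and imaginary parts of the 2-form. So it has finite order on $H^-$. This order is prime to $31$, since a root of unity of order divisible by $31$ has degree at least $30>12$. Hence its order on $H^+/2H^+$ is also prime to $31$.

If the entropy were the logarithm of Lehmer's number, then by Gromov–Yomdin the characteristic polynomial on the rank $10$ lattice $H^+$ would be Lehmer's polynomial. Modulo $2$, that polynomial factors as
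$$x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1\equiv(x^5+x^3+x^2+x+1)(x^5+x^4+x^3+x^2+1).$$
The first factor has no root in $\mathbb F_4$, so it is irreducible. Its roots lie in $\mathbb F_{32}\setminus\mathbb F_2$ and have order $31$, a contradiction. ∎
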